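\documentclass{article}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{thm}{Theorem}
\newtheorem{corollary}[thm]{Corollary}
\newtheorem{lemma}[thm]{Lemma}
\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\one}{\mathbf{1}}
\DeclareMathOperator{\conv}{conv}

\title{Integer clustering via diagrams:\\ Optimal balancing guarantees and their computation}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Brieden, Gritzmann and Klemm proved that points of weight at most $W$ always have an integer clustering that is induced by a generalized Voronoi diagram of a given type and meets given cluster weights $\kappa_1,\dots,\kappa_k$ up to the relative error $W/\min_i\kappa_i$. We lower this error to $\max\{W/(2\min_i\kappa_i),\,(k-1)W/\sum_i\kappa_i\}$, which is optimal whenever it is below one. More generally, we determine exactly which lower and upper bounds on the cluster weights can be guaranteed. The proof rests on a sharp balancing principle for size functions that need be neither additive nor monotone.

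For positive weights, the clusterings are found by a polynomial-time reduction to mean-payoff games, and hence, by a recent result on these games, in polynomial time. We also give a reduction in the opposite direction.
\end{abstract}

\section{Introduction}

\paragraph{Constrained Clustering of Indivisible Points}
Suppose that a finite weighted set $X$ is to be divided into $k\ge2$ clusters of prescribed weights $\kappa_1,\dots,\kappa_k$, each lying in its own cell of a diagram. The cells are obtained by comparing functions $\hat f_i+\mu_i$. Here $\hat f_i$ is given, for instance as the squared distance to a site, and the number $\mu_i$ may be chosen freely. If points can be split, the weights can be met exactly; see \cite{AHA} for power diagrams and \cite{BGK} for the general theory.

In electoral district design the points are municipalities and should stay whole. Let $W$ bound their weights, and put $T:=\sum_i\kappa_i$ and $\kappa_{\min}:=\min_i\kappa_i$. Brieden, Gritzmann and Klemm \cite[Theorem~5]{BGK} showed that an integer clustering with a feasible diagram and relative error at most $W/\kappa_{\min}$ always exists and can be computed in polynomial time. The present paper establishes the optimal form of this theorem.

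\paragraph{Optimal Tolerances}
We prove that a relative tolerance $\epsilon<1$ can be guaranteed if and only if
\begin{equation}\label{eq:eps}
\epsilon\ \ge\ \epsilon^*:=\max\Big\{\frac{W}{2\kappa_{\min}},\ \frac{(k-1)W}{T}\Big\}
\end{equation}
(Corollary~\ref{cor:eps}). Depending on the capacities, $\epsilon^*$ is between $1/2$ and $1-1/k$ times the earlier bound. This is a special case of Theorem~\ref{thm:bounds}, which characterizes all systems of lower and upper bounds that can be guaranteed.

For many equal capacities the gain in $\epsilon$ is necessarily small. However, the guaranteed difference between the heaviest and the lightest cluster drops from $2W$ to the optimal value $W$ (Corollary~\ref{cor:spread}). For points on a line this is the block partition theorem of B\'ar\'any and Grinberg \cite{BG}. For equal capacities its existence part can also be derived from a fair division theorem of Barman, Krishnamurthy and Vaish \cite{BKV}; see Section~\ref{sec:sizes}.

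\paragraph{General Size Functions}
Quantities such as the length of a service tour or of a district boundary are not sums of point weights. We show that additivity and monotonicity can both be dropped. Suppose that sizes are nonnegative, vanish on the empty set and change by at most $W$ when a point is added. Then, for all functions $\hat f_i$, some diagram induces clusters whose sizes differ by at most $W$ (Theorem~\ref{thm:sizes}).

\paragraph{Computation}
For equal capacities, $\epsilon^*$ is attained by rounding the solution of one linear program (Theorem~\ref{thm:lp}). In general no such rounding suffices. We attain all our bounds for positive weights by solving polynomially many mean-payoff games (Theorem~\ref{thm:alg}). Recent preprints solve these games in quasipolynomial \cite{QP} and in polynomial time \cite{MPG}; we use them only for the resulting running time. Conversely, any algorithm that keeps the deviations within a range of $\rho W$, for a fixed $\rho<2$, solves mean-payoff games (Theorem~\ref{thm:converse}).

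\paragraph{Organization of the Paper}
Section~\ref{sec:method} fixes the terminology and proves the balancing principle. Section~\ref{sec:classes} derives the optimal guarantees from it. Algorithms are the subject of Section~\ref{sec:comp}, and Section~\ref{sec:concl} summarizes the results.

\section{Definitions and Methodology}\label{sec:method}

\subsection{Clusterings and Diagrams}

Let $X=\{x_1,\dots,x_m\}$ be a nonempty subset of a space $\mathcal X$, and let $\hat f_i:\mathcal X\to\R$ be arbitrary for $i\in[k]:=\{1,\dots,k\}$. The \emph{diagram} of $\mu\in\R^k$ has the cells
\[
P_i(\mu):=\{x\in\mathcal X:\ \hat f_i(x)+\mu_i\le \hat f_l(x)+\mu_l\ \text{ for all } l\in[k]\}.
\]
Only the \emph{costs} $c_{i,j}:=\hat f_i(x_j)$ matter for the sets $X_i(\mu):=P_i(\mu)\cap X$.

An \emph{(integer) clustering} is a partition $(C_1,\dots,C_k)$ of $X$ into possibly empty sets. If $C_i\subset P_i(\mu)$ for all $i$, the diagram is \emph{feasible} for it. A clustering with a feasible diagram is called \emph{induced}. A \emph{fractional clustering} is a matrix $\xi\in[0,1]^{k\times m}$ with column sums one. Its rows are denoted by $\xi_i$, and its \emph{assignment graph} joins $i$ to $x_j$ whenever $\xi_{i,j}>0$.

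Unless stated otherwise, the points have weights $\omega_j\in(0,W]$ with sum $T$, and $\omega(S)$ is the total weight of $S\subset X$. \emph{Capacities} are numbers $\kappa_i>0$ with sum $T$. The \emph{deviations} of a clustering are $\delta_i:=\omega(C_i)-\kappa_i$, and its \emph{spread} is $\max_i\delta_i-\min_i\delta_i$. It is \emph{$\epsilon$-balanced} if $|\delta_i|\le\epsilon\kappa_i$ for all $i$. We write $e_i$ for the unit vectors, $\one$ for the all-ones vector and $\one_S$ for the incidence vector of $S$.

We call $c$ \emph{generic} if the alternating sum of the costs is nonzero along every cycle of the complete bipartite graph on $[k]$ and $X$. Let $G(\mu)$ be the graph that joins each $i$ to the points of $X_i(\mu)$. The alternating sum vanishes on every cycle of $G(\mu)$. Hence $G(\mu)$ is a forest if $c$ is generic. A standard perturbation allows us to assume this.

\begin{lemma}\label{lem:generic}
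For every $c$ there is a generic $\tilde c$ such that each clustering induced for $\tilde c$ is induced for $c$. For rational $c$, one can compute $\tilde c$, and a feasible diagram for any given induced clustering, in polynomial time.
\end{lemma}

\begin{proof}
Feasibility means that $\mu_i-\mu_l\le c_{l,j}-c_{i,j}$ for all $x_j\in C_i$ and $l\ne i$. Such a system of difference constraints is solvable, by a shortest-path computation, unless it has a negative simple cycle. The lengths of its simple cycles are alternating sums as above.

Let $\alpha>0$ be a lower bound for the absolute values of all nonzero alternating sums. For rational $c$ we take the reciprocal of a common denominator. Put $\tilde c_{i,j}:=c_{i,j}+\alpha2^{-(i-1)m-j}$. Every alternating sum changes by a nonzero amount of absolute value less than $\alpha$. So $\tilde c$ is generic, and negative cycles remain negative.
\end{proof}

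If $c$ itself is generic, all cycles in the system of an induced clustering are positive, so the inequalities can be satisfied strictly. Then $C_i=X_i(\mu)$, that is, the diagram \emph{supports} the clustering in the sense of \cite{BGK}.

\subsection{A Balancing Principle}

We describe the size of a set by an interval, thought of as the levels at which the set is acceptable. An \emph{interval assignment} $I$ gives each $S\subset X$ a nonempty compact interval $I(S)\subset\R$ such that
\begin{equation}\label{eq:adj}
I(S)\cap I(S\cup\{x\})\neq\emptyset\qquad(S\subset X,\ x\in X).
\end{equation}
We extend it to fractional clusters $z\in[0,1]^m$ by
\[
J(z):=\big\{t\in\R:\ z\in\conv\{\one_S:\ t\in I(S)\}\big\}.
\]
The key fact is that every fractional cluster is a mixture of sets that are all acceptable at one level, and that these levels again form an interval.

\begin{lemma}\label{lem:interval}
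For every $z\in[0,1]^m$ the set $J(z)$ is a nonempty compact interval. The graph of $J$ is compact.
\end{lemma}

\begin{proof}
For a closed halfspace $H$ containing $z$, let $U(H)$ be the union of all $I(S)$ with $\one_S\in H$. By separation, $z$ lies in the convex hull of a finite set if and only if every such $H$ meets that set. Thus $J(z)=\bigcap_H U(H)$.

Write $H=\{z':a^{T}z'\ge\beta\}$ and fix a vertex of the cube that maximizes $a^{T}z'$. It lies in $H$. It can be reached from every vertex in $H$ by changing one coordinate at a time without decreasing $a^{T}z'$. So the vertices in $H$ span a nonempty connected subgraph of the cube, and $U(H)$ is a nonempty compact interval by \eqref{eq:adj}.

Let $H'$ be a second closed halfspace containing $z$. The polytope $[0,1]^m\cap H$ contains $z$, so one of its vertices lies in $H'$. This vertex lies on an edge of the cube. That edge therefore has an end in $H$ and an end, possibly the same, in $H'$. By \eqref{eq:adj}, $U(H)$ and $U(H')$ intersect. Pairwise intersecting compact intervals have a common point, which proves the first claim.

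Finally, the graph of $J$ is the union of the finitely many compact sets $\conv\{\one_S:S\in\mathcal A\}\times\bigcap_{S\in\mathcal A}I(S)$ with $\emptyset\ne\mathcal A\subset2^X$.
\end{proof}

On a forest, mixtures chosen separately for the clusters can be combined.

\begin{lemma}\label{lem:glue}
Let $\xi$ be a fractional clustering whose assignment graph is a forest. Let $\mathcal A_i\subset 2^X$ satisfy $\xi_i\in\conv\{\one_S:S\in\mathcal A_i\}$ for $i\in[k]$. Then there is a clustering with $C_i\in\mathcal A_i$ and $C_i\subset\{x_j:\xi_{i,j}>0\}$ for all $i$.
\end{lemma}

\begin{proof}
Keep only those members of $\mathcal A_i$ that have a positive coefficient in a fixed representation of $\xi_i$. Then $x_j$ lies in none of them if $\xi_{i,j}=0$, in all of them if $\xi_{i,j}=1$, and in some but not all of them otherwise.

Root each tree at a cluster node and choose any member for the root. Proceed downwards. Suppose that $C_i$ has been chosen and that $x_j$ is a child of $i$. If $x_j$ is a leaf, then $\xi_{i,j}=1$ and $x_j\in C_i$. Otherwise $0<\xi_{l,j}<1$ for each child $l$ of $x_j$. So we may choose $C_l\in\mathcal A_l$ with or without $x_j$, as we please. We do this so that $x_j$ lies in exactly one cluster. Each cluster has at most one parent, so these choices never conflict.
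\end{proof}

We can now prove the principle from which all our existence results follow.

\begin{thm}\label{thm:principle}
Let $\hat f_1,\dots,\hat f_k$ be arbitrary and let $I_1,\dots,I_k$ be interval assignments. Then there are an induced clustering and a number $t$ such that, for each $i$,
\[
t\in I_i(C_i),\qquad\text{or}\qquad C_i=\emptyset\ \text{ and }\ t<\min I_i(\emptyset).
\]
\end{thm}

\begin{proof}
By Lemma~\ref{lem:generic} we may assume that $c$ is generic. Let $Y:=\{y\in\R^k_{\ge0}:\sum_iy_i=m\}$. For $y\in Y$, minimize $\sum_{i,j}c_{i,j}\xi_{i,j}$ over the fractional clusterings with row sums $y_i$. By linear programming duality, as in \cite[Corollary~2]{BGK}, a solution is optimal if and only if its assignment graph lies in some $G(\mu)$, and one $\mu$ serves for all optimal solutions. A matrix supported on a given forest is determined by its row and column sums. So the optimal solution $\xi(y)$ is unique. There are only finitely many forests $G(\mu)$, so the graph of $y\mapsto\xi(y)$ is a finite union of polytopes. Hence this map is continuous.

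Let $J_i$ be the extension of $I_i$, and let $B$ be a compact interval containing all $I_i(S)$. On $Y\times B^k$ consider the correspondence
\[
(y,\tau)\ \mapsto\ \Big(\operatorname*{argmin}_{y'\in Y}\ \tau^{T}y'\Big)\times\prod_{i=1}^kJ_i(\xi_i(y)).
\]
By Lemma~\ref{lem:interval} it has nonempty convex values and a closed graph. Kakutani's fixed point theorem yields a fixed point $(y,\tau)$. Put $t:=\min_i\tau_i$.

If $\tau_i=t$, let $\mathcal A_i:=\{S:t\in I_i(S)\}$. If $\tau_i>t$, then $y_i=0$, so $\xi_i(y)=0$ and $\tau_i\in I_i(\emptyset)$. In this case $t$ lies in or below $I_i(\emptyset)$, and we let $\mathcal A_i:=\{\emptyset\}$. Now apply Lemma~\ref{lem:glue} to $\xi(y)$. The resulting clustering uses only edges of a graph $G(\mu)$ and is therefore induced.
\end{proof}

A topological step followed by rounding already appears in \cite[Section~4]{BG}. In fair division, fixed points over weighted optima were used in \cite{IM}, and were combined with rounding on a forest by Mahara \cite{Mah} and by Barman and Verma \cite{BV}. Our proof follows this scheme. The latter three papers treat additive valuations, and Lemma~\ref{lem:interval} is what takes the place of additivity here.

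\section{Classes of Balancing Constraints}\label{sec:classes}

\subsection{General Size Functions}\label{sec:sizes}

We first use intervals of constant length.

\begin{thm}\label{thm:sizes}
Let $\sigma_1,\dots,\sigma_k:2^X\to\R$ satisfy $|\sigma_i(S\cup\{x\})-\sigma_i(S)|\le W$ for all $i$, $S$ and $x$. Suppose that in every clustering $\max_i\sigma_i(C_i)$ is attained by a nonempty cluster, as is the case if $\sigma_i\ge0=\sigma_i(\emptyset)$ for all $i$. Then, for arbitrary $\hat f_1,\dots,\hat f_k$, there is an induced clustering with
\[
|\sigma_i(C_i)-\sigma_l(C_l)|\le W\qquad(i,l\in[k]).
\]
\end{thm}

\begin{proof}
Apply Theorem~\ref{thm:principle} with $I_i(S):=[\sigma_i(S),\sigma_i(S)+W]$. Every nonempty cluster then has size at most $t$. A cluster in the second alternative would be empty and of size greater than $t$, contrary to the hypothesis. So all sizes lie in $[t-W,t]$.
\end{proof}

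For example, $\sigma_i(S)$ may be the number of edges leaving $S$ in a graph on $X$ of maximum degree $W$. For additive sizes we obtain the following.

\begin{corollary}\label{cor:spread}
There is always an induced clustering of spread at most $W$. This remains true for weights of either sign with $|\omega_j|\le W$ and capacities $\kappa_i\ge0$ with sum $\omega(X)$.
\end{corollary}

\begin{proof}
Take $\sigma_i(S):=\omega(S)-\kappa_i$. The deviations sum to zero, and those of empty clusters are at most zero. So some nonempty cluster has a nonnegative deviation, and the maximum is attained by a nonempty cluster.
\end{proof}

Both bounds are attained for equal weights and equal capacities if $k$ does not divide $m$.

For blocks of a sequence, B\'ar\'any and Grinberg \cite{BG} obtained the bound $W$ for additive or monotone sizes and $2W$ for general nonnegative sizes. Set functions with bounded increments are balanced under other constraints in \cite{EP}. Further, it is shown in \cite{BKV} that additively valued goods have an allocation that is fractionally Pareto optimal and envy-free up to one good. For the values $\omega_j\exp(-\alpha c_{i,j})$ with $\alpha>0$, such an allocation is an induced clustering. Letting $\alpha\to0$ gives Corollary~\ref{cor:spread} for positive weights and equal capacities, and we regard this case as known. The algorithm of \cite{BKV} is pseudopolynomial.

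\subsection{Lower and Upper Bounds}

Fix $T>W>0$. We say that bounds $0\le\kappa_i^-\le\kappa_i^+\le T$, $i\in[k]$, can be \emph{guaranteed} if, for every set $X$ of total weight $T$ with weights at most $W$ and for all functions $\hat f_i$, some induced clustering satisfies $\kappa_i^-\le\omega(C_i)\le\kappa_i^+$ for all $i$.

\begin{thm}\label{thm:bounds}
The bounds can be guaranteed if and only if
\begin{enumerate}
\item[(i)] $\kappa_i^+-\kappa_i^-\ge W$ for every $i$ with $\kappa_i^->0$ and $\kappa_i^+<T$,
\item[(ii)] $\sum_{i:\,\kappa_i^->0}(\kappa_i^-+W)\le T+W$, and
\item[(iii)] $\sum_{i:\,\kappa_i^+\ge W}(\kappa_i^+-W)\ge T-W$.
\end{enumerate}
The conditions are necessary already for Euclidean power diagrams.
\end{thm}

\begin{proof}
\emph{Sufficiency.} If $\kappa_i^+<W$, then $\kappa_i^-=0$ by (i). We leave such clusters empty, by making $\mu_i$ large, and discard them. By (iii) at least one cluster remains. For the remaining ones put
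\[
p_i:=\begin{cases}\kappa_i^-+W&\text{if }\kappa_i^->0,\\0&\text{otherwise,}\end{cases}
\qquad
q_i:=\begin{cases}\kappa_i^+&\text{if }\kappa_i^+<T,\\T+W&\text{otherwise.}\end{cases}
\]
The three conditions give
\begin{equation}\label{eq:pq}
0\le p\le q,\qquad \sum_ip_i\le T+W,\qquad\sum_i(q_i-W)\ge T-W,
\end{equation}
and it suffices to achieve $p_i-W\le\omega(C_i)\le q_i$ for all $i$.

We first find an induced clustering and a vector $b$ such that
\begin{equation}\label{eq:box}
\begin{gathered}
b_i-W\le\omega(C_i)\le b_i\quad\text{for all }i,\\
\text{and}\quad b\le p\quad\text{or}\quad p\le b\le q\quad\text{or}\quad q\le b.
\end{gathered}
\end{equation}
Let $\gamma(t)$ equal $p+t\one$ for $t\le0$, $(1-t)p+tq$ for $0\le t\le1$, and $q+(t-1)\one$ for $t\ge1$. Each $\gamma_i$ is continuous, nondecreasing and onto $\R$. Hence
\[
I_i(S):=\{t:\ \omega(S)\le\gamma_i(t)\le\omega(S)+W\}
\]
is a nonempty compact interval. Any $t$ with $\gamma_i(t)=\omega(S\cup\{x\})$ verifies \eqref{eq:adj}. Apply Theorem~\ref{thm:principle}. In its second alternative we have $C_i=\emptyset$ and $\gamma_i(t)<0$. So $b_i:=\max\{\gamma_i(t),0\}$ satisfies \eqref{eq:box}.

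Every clustering satisfying \eqref{eq:box} is as required. This is clear if $p\le b\le q$. If $b\le p$, the upper bounds hold, and by \eqref{eq:pq}
\[
\omega(C_i)\ge T-\sum_{l\ne i}p_l\ge p_i-W .
\]
If $q\le b$, the lower bounds hold, and $\omega(C_i)\le T-\sum_{l\ne i}(q_l-W)\le q_i$.

\emph{Necessity.} Let $\hat f_i(x)=\|x-s_i\|^2$ with distinct sites $s_i$. For (i) and (ii) we work on the real line. Given $0=a_0<\dots<a_m=T$ with steps at most $W$, let $x_j:=j$ have weight $a_j-a_{j-1}$. Induced clusters are consecutive blocks in the order of their sites. So the partial sums of their weights, taken in this order, are among the $a_j$.

If (i) fails for $i$, make $s_i$ the leftmost site and choose all $a_j$ outside $[\kappa_i^-,\kappa_i^+]$. Then $C_i$ violates its bounds.

Suppose that (ii) fails. Let $1,\dots,r$ be the clusters with $\kappa_i^->0$, and place their sites leftmost in this order. Choose $0<W'<W$ with $\sum_{i\le r}\kappa_i^-+(r-1)W'>T$, and put $\beta_i:=\sum_{l\le i}(\kappa_l^-+W')$. The intervals $[\beta_i-W',\beta_i]$, $1\le i<r$, are disjoint, avoid $0$ and are shorter than $W$. So we can choose $a_1,\dots,a_{m-1}$ outside them. Assume that an induced clustering meets the lower bounds, and let $A_i:=\sum_{l\le i}\omega(C_l)$. For $i<r$ we have $A_i<T$, since $\kappa_r^->0$. Hence $A_{i-1}\ge\beta_{i-1}$ implies $A_i\ge\beta_i-W'$ and then $A_i>\beta_i$. Induction from $A_0=\beta_0=0$ gives $A_r\ge\beta_{r-1}+\kappa_r^->T$, a contradiction.

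If (iii) fails, take $s_i:=e_i$ in $\R^k$ and put a point of weight $W$ at the origin. Distribute the remaining weight $T-W$ over points on the positive coordinate half-axes, giving the $i$-th half-axis more than $\max\{\kappa_i^+-W,0\}$. Suppose that the origin belongs to $C_i$. Then $\mu_i\le\mu_l$ for all $l$, so the points of the $i$-th half-axis lie in no other cell. Thus $\omega(C_i)>\kappa_i^+$.
\end{proof}

\subsection{Relative Tolerances}

We now obtain the optimal form of the bound in \cite[Theorem~5]{BGK}.

\begin{corollary}\label{cor:eps}
Let $k\ge2$, let capacities with sum $T>W$ be given, and define $\epsilon^*$ by \eqref{eq:eps}. If $\epsilon\ge\epsilon^*$, every instance has an induced $\epsilon$-balanced clustering. If $0\le\epsilon<\min\{\epsilon^*,1\}$, this fails for some instance with power diagrams on the real line.
\end{corollary}

\begin{proof}
Put $\kappa_i^-:=\max\{(1-\epsilon)\kappa_i,0\}$ and $\kappa_i^+:=\min\{(1+\epsilon)\kappa_i,T\}$. Condition (iii) is trivial if some $\kappa_i^+$ equals $T$, and otherwise follows from $\epsilon T\ge(k-1)W$. For $\epsilon\ge1$, conditions (i) and (ii) are trivial. For $\epsilon<1$, condition (ii) is equivalent to $\epsilon T\ge(k-1)W$. Moreover $(1+\epsilon)\kappa_{\min}<T$, so (i) is equivalent to $2\epsilon\kappa_{\min}\ge W$.
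\end{proof}

\paragraph{An example}
The value $\epsilon^*$ cannot always be reached by rounding an optimal fractional clustering within its support. Take $n$ sites of capacity $2-1/n$ near a group of $2n-1$ points of weight $W=1$. Far away, take one site of capacity $2n+1$ near $2n+1$ further such points. An optimal fractional clustering for squared distances keeps the two groups apart. Every rounding of it leaves one of the first $n$ clusters with at most one point. The relative error is then at least $(n-1)/(2n-1)$, which tends to $1/2$, whereas $\epsilon^*=n/(4n-2)$ tends to $1/4$.

\section{Computation of Balanced Clusterings}\label{sec:comp}

In this section all data are rational and all weights are positive.

\subsection{Rounding within a Fixed Diagram}

For equal capacities we have $\epsilon^*\kappa_i=(1-1/k)W$. This bound can be reached by linear programming alone. The proof uses the slots of Shmoys and Tardos \cite{ST}. A one-sided bound with the same constant is due to Shchepin and Vakhania \cite{SV}.

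\begin{thm}\label{thm:lp}
For $k\ge2$ and arbitrary capacities, an induced clustering with $|\delta_i|\le(1-1/k)W$ for all $i$ can be computed in polynomial time.
\end{thm}

\begin{proof}
Minimize $\sum_{i,j}\omega_jc_{i,j}\xi_{i,j}$ over the fractional clusterings with $\sum_j\omega_j\xi_{i,j}=\kappa_i$ for all $i$. By \cite[Corollary~2]{BGK}, the assignment graph of an optimum $\xi$ lies in some $G(\mu)$.

For each $i$, lay the positive fractions $\xi_{i,j}$ end to end in order of nonincreasing $\omega_j$. Cut them into slots of length one, the last possibly shorter. This is a fractional matching of points to slots that saturates all points and all full slots. In polynomial time it can be written as a convex combination of polynomially many matchings within its support that do the same. We regard this combination as a random induced clustering. Each $\delta_i$ has mean zero.

Fix $i$. Let $\alpha_1\ge\dots\ge\alpha_r$ be the largest weights in its successive slots, and let $\alpha_{r+1}:=0$. Slot $h$ always contributes a weight in $[\alpha_{h+1},\alpha_h]$. So $\delta_i$ ranges over an interval of length at most $\alpha_1\le W$. Suppose that $\delta_i>(1-1/k)W$ has probability $\pi>0$. Then always $\delta_i>-W/k\ge-(1-1/k)W$, and taking means gives
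\[
0>\pi(1-1/k)W-(1-\pi)W/k=(\pi-1/k)W.
\]
The case of a large negative deviation is symmetric. Thus $|\delta_i|>(1-1/k)W$ has probability less than $1/k$ for each $i$, and one of the matchings is as required.
\end{proof}

\subsection{Moving the Diagram}

After scaling and applying Lemma~\ref{lem:generic}, we may assume that all data are integers and that $c$ is generic. For $b\in\Z^k_{\ge0}$ let
\[
M(b):=\{\mu\in\R^k:\ \omega(X_i(\mu))>b_i\ \text{ for all } i\}.
\]
Here a point counts fully for every cell that contains it. The set $M(0)$ is nonempty, since $\mu_i=-c_{i,1}$ puts $x_1$ into all cells. On the other hand, $M(b)$ is empty if some $b_i\ge T$. Balanced clusterings appear at the transition.

\begin{lemma}\label{lem:critical}
Let $b,\,b-e_s\in\Z^k_{\ge0}$ with $M(b)=\emptyset\ne M(b-e_s)$. Then the set $\{\mu\in M(b-e_s):\mu_s=0\}$ has a coordinatewise greatest element $\mu$, which is integral. From $\mu$ one obtains in polynomial time an induced clustering with $b_i-W<\omega(C_i)\le b_i$ for all $i$.
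\end{lemma}

\begin{proof}
The set is nonempty, since adding a constant to all $\mu_i$ does not change the diagram. It is closed, and $|\mu_i|\le2\max_{l,j}|c_{l,j}|$ holds on it because every cell meets $X$. It is also closed under coordinatewise maxima: the $i$-th cell of the maximum of $\mu$ and $\mu'$ contains $P_i(\mu)$ if $\mu_i\ge\mu_i'$. So it has a greatest element $\mu$. Write $X_i:=X_i(\mu)$. As $\mu\notin M(b)$, we have $\omega(X_s)=b_s$.

Let $s\in A\subsetneq[k]$ and $X_A:=\bigcup_{l\in A}X_l$. Raise all $\mu_i$ with $i\notin A$ by the same small amount. The cells indexed by $A$ lose no point, and every other cell keeps $X_i\setminus X_A$. By the maximality of $\mu$, some $i\notin A$ therefore satisfies
\begin{equation}\label{eq:step}
\omega(X_i\setminus X_A)\le b_i<\omega(X_i).
\end{equation}
Start with $A=\{s\}$ and $C_s:=X_s$. Repeatedly choose such an $i$, put $C_i:=X_i\setminus X_A$ and add $i$ to $A$. This produces an induced clustering.

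By \eqref{eq:step}, $X_i$ meets $X_A$ at each step. So $A\cup X_A$ always spans a connected subgraph of $G(\mu)$. Since $G(\mu)$ is a forest, $X_i\cap X_A$ is a single point. Hence $\omega(C_i)>b_i-W$. Finally, $\mu$ is integral because $G(\mu)$ is connected, $c$ is integral and $\mu_s=0$.
\end{proof}

It remains to test whether $M(b)$ is empty. A \emph{mean-payoff game} is a finite digraph without sinks, with integer arc payoffs $w(v,u)$, whose vertices belong to two players, Max and Min. The owner of the current vertex chooses the next arc. Max maximizes and Min minimizes the long-run average payoff. Every vertex has a value, and both players have optimal positional strategies \cite{EM}. To \emph{solve} the game is to find the vertices of nonnegative value.

Let $F_v(z)$ be the maximum of $z_u+w(v,u)$ over the arcs leaving $v$ if $v$ belongs to Max, and the minimum otherwise. It is well known that $z\le F(z)$ has a real solution if and only if all values are nonnegative; see \cite{MSS}, \cite{AGG}. Consequently, one game decides the solvability of any system of inequalities of the forms
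\begin{equation}\label{eq:atoms}
z\le z'+a\quad(a\in\Z),\qquad z\le\max\{z',z''\}.
\end{equation}
Indeed, each variable becomes a vertex of Min with a loop of payoff zero, and each maximum becomes a vertex of Max.

The next proof uses the fact, due to Beimel and Weinreb \cite{BW}, that weighted threshold functions have small monotone circuits. We recall a known construction by sorting and carrying; cf.\ \cite{ES}.

\begin{lemma}\label{lem:circuit}
If $0\le b_i<T$ for all $i$, then $M(b)$ is the projection of the solution set of a system \eqref{eq:atoms} that can be built in polynomial time.
\end{lemma}

\begin{proof}
Fix $i$ and put $z_j:=\min_l(c_{l,j}+\mu_l)-c_{i,j}$. Then $x_j\in X_i(\mu)$ if and only if $z_j\ge\mu_i$. So the $i$-th condition of $M(b)$ reads $\mu_i\le Q$, where
\[
Q:=\max\Big\{\theta:\sum_{j\in[m]:\,z_j\ge\theta}\omega_j>b_i\Big\}.
\]
Take the least $n$ with $2^n>T$. Add an entry $z_0:=\max_{j\in[m]}z_j$ of weight $\omega_0:=2^n-b_i-1$. Starting with $\Lambda_{-1}=\emptyset$, form lists $\Lambda_0,\dots,\Lambda_n$. The list $\Lambda_h$ consists of the second, fourth, \dots\ largest entries of $\Lambda_{h-1}$ and of all $z_j$ for which $2^h$ occurs in the binary expansion of $\omega_j$. Each list has at most $2(m+1)$ entries. By induction, the number of entries of $\Lambda_h$ that are at least $\theta$ equals
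\[
\Big\lfloor 2^{-h}\sum_{0\le j\le m:\ z_j\ge\theta}(\omega_j\bmod 2^{h+1})\Big\rfloor.
\]
For $h=n$ this is positive exactly if $\theta\le Q$. Hence $Q=\max\Lambda_n$.

Sorting the lists by comparator networks gives a circuit of polynomial size that computes $Q$ from $\mu$ by minima, maxima and additions of constants. Introduce a variable for each gate, bound it from above by the expression of that gate, and bound $\mu_i$ from above by the output variable. All these constraints can be written in the form \eqref{eq:atoms}. The gates are monotone, so the constraints can be satisfied exactly if $\mu_i\le Q$. We do this for every $i$.
\end{proof}

\begin{thm}\label{thm:alg}
For rational input with positive weights, clusterings as in Corollary~\ref{cor:spread}, Theorem~\ref{thm:bounds} and Corollary~\ref{cor:eps}, together with feasible diagrams, can be computed in polynomial time with an oracle for mean-payoff games.
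\end{thm}

\begin{proof}
Consider a lattice path that starts at $0$, increases one coordinate by one in each step, and ends with some coordinate at least $T$. Bisection along the path finds consecutive points $b-e_s$ and $b$ as in Lemma~\ref{lem:critical}. The $i$-th coordinate of the greatest element is the largest integer $a$ such that $M(b-e_s)$ contains a point with $\mu_s\le\mu_i-a$. It is found by another bisection. By Lemma~\ref{lem:circuit}, each test needs at most one game. We thus obtain a point $b$ of the path and an induced clustering with
\[
b_i-W+1\le\omega(C_i)\le b_i\qquad\text{for all } i.
\]
Lemma~\ref{lem:generic} supplies a feasible diagram for the original costs.

For Theorem~\ref{thm:bounds} and Corollary~\ref{cor:eps}, discard clusters as before and use a path through $0$, $p$, $q$ and $q+T\one$. Then \eqref{eq:box} holds.

For Corollary~\ref{cor:spread}, use a path through $0,\kappa,\kappa+\one,\dots,\kappa+T\one$. If $b\le\kappa$, all deviations are at most zero and hence vanish. Otherwise there is an integer $t$ with $b_i-\kappa_i\in\{t,t+1\}$ for all $i$. Then all deviations lie in $[t+1-W,t+1]$.

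Between the listed points we increase the coordinates one after another. Both paths then have a length of polynomial encoding size, and each of their points can be computed from its index in polynomial time.
\end{proof}

Mean-payoff games can be solved in polynomial time by \cite{MPG}. With this result, the algorithm of Theorem~\ref{thm:alg} runs in polynomial time.

\subsection{A Converse Reduction}

Theorem~\ref{thm:lp} yields a spread of at most $(2-2/k)W$. Any improvement to a fixed factor below two is already as hard as solving the games.

\begin{thm}\label{thm:converse}
Fix $1\le\rho<2$. Solving mean-payoff games reduces in polynomial time to finding an induced clustering of spread at most $\rho W$.
\end{thm}

\begin{proof}
Let the game have $n$ vertices. Its values are means of simple cycles. So replacing $w$ by $(n+1)w+1$ makes the nonnegative values positive and keeps the others negative. Put $w^*:=\max|w|$ and $R:=(n+2)w^*$. It suffices to find $z$ such that, for all vertices $v$,
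\begin{equation}\label{eq:clamp}
z_v>0\ \Rightarrow\ z_v\le F_v(z),\qquad z_v<R\ \Rightarrow\ z_v\ge F_v(z).
\end{equation}
Indeed, $[0,R]$ contains an open interval that is longer than $w^*$ and contains no $z_v$. From a vertex above this interval, Max can ensure $w(v,u)\ge z_v-z_u$ in every move. The play stays above the interval, and telescoping shows that the value is nonnegative. Symmetrically, the values below the interval are nonpositive, hence negative.

\emph{The instance.} Let $W=1$ and fix an integer $L>2/(2-\rho)$. There is one root cluster $r$. For each $\theta\in\frac1L\Z\cap[-1,1]$ we take a separate copy of the following clusters: a \emph{leader} $v$ for each vertex $v$, and $4L$ \emph{followers} for each arc. Let $k$ be the total number of clusters. Each point is \emph{permitted} at two clusters and has cost $2Rk$ at all others. With an integer $N$ specified below, the points are as follows.
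\begin{itemize}
\item For each follower $g$ of an arc $(v,u)$ there are $2N$ points of weight $1$, with cost $0$ at $g$ and at $u$. We \emph{book} $N$ of them on $g$ and $N$ on $u$. There is also one \emph{light} point of weight $1/L$, with cost $0$ at $v$ and cost $w(v,u)$ at $g$.
\item For each leader $v$ there are $2N$ points of weight $1$ with cost $0$ at $v$. Of these, $N$ have cost $R$ at $r$ and are booked on $v$. The others have cost $0$ at $r$ and are booked on $r$.
\end{itemize}
The permitted pairs of the unit points form a spanning tree on the clusters. Let $n_i\ge N$ be the number of points booked on $i$, and let $d_v$ be the outdegree of $v$. Put $\kappa_g:=n_g-\theta$ for followers, $\kappa_v:=n_v+2$ for leaders of Max, and $\kappa_v:=n_v+4d_v-2$ for leaders of Min. The root receives the remaining capacity. Let $D$ be the total light weight plus $\sum_i|\kappa_i-n_i|$. This number does not depend on $N$, and we take $N:=\lceil D\rceil+2k$. All capacities are positive, and the instance has polynomial size.

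\emph{The diagram.} Take an induced clustering of spread at most $\rho$, and compute a feasible $\mu$ by Lemma~\ref{lem:generic}. The deviations lie in $[t,t+\rho]$ for some $t\in[-\rho,0]$. In particular, $|\delta_i|<2$. Let $n_i+h_i$ be the number of unit points in $C_i$. Then
\begin{equation}\label{eq:h}
\sum_i|h_i|<2k+D\le N.
\end{equation}
Suppose that the sorted numbers $\mu_i$ have a gap larger than $2R$, and let $A$ be the set of clusters above it. Permitted costs lie in $[-R,R]$, so $A$ receives only points whose two permitted clusters lie in $A$. Some tree edge leaves $A$, so $\sum_{i\in A}h_i\le-N$, contrary to \eqref{eq:h}. Hence the $\mu_i$ differ by at most $2R(k-1)$, and every point goes to a permitted cluster. Moreover, $\mu_g=\mu_u$ for each follower $g$ of $(v,u)$, since otherwise $|h_g|=N$.

\emph{The solution.} By the choice of $L$ there is a copy with
\[
t+\rho-1<\theta<t+1-1/L.
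\]
In this copy $\delta_g\in\{h_g+\theta,\ h_g+\theta+1/L\}$, which forces $h_g=0$ for all followers. So, for each of its leaders, $N+h_v$ is the number of points shared with $r$ that go to $v$. Put $z_v:=\mu_v-\mu_r$. Then $z_v>0$ implies $h_v\le0$, and $z_v<R$ implies $h_v\ge0$.

The light points of an arc $(v,u)$ have total weight $4$. All of them go to $v$ if $z_v<z_u+w(v,u)$, and none does if $z_v>z_u+w(v,u)$. So the light weight in $C_v$ is at most $\kappa_v-n_v-2$ if $z_v>F_v(z)$, and at least $\kappa_v-n_v+2$ if $z_v<F_v(z)$. A violation of \eqref{eq:clamp} would therefore give $|\delta_v|\ge2$, which is impossible.
\end{proof}

\section{Conclusion}\label{sec:concl}

We have determined which balancing constraints can be guaranteed for indivisible points when only the additive parameters of a diagram are free. Table~\ref{tab:summary} compares the results with \cite{BGK}. The guarantees in its last column are sharp, the first one whenever $\epsilon^*\le1$.

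\begin{table}[ht]
\centering
\renewcommand{\arraystretch}{1.3}
\begin{tabular}{l|c|c}
 & \cite[Theorem 5]{BGK} & this paper\\\hline
relative error & $W/\kappa_{\min}$ & $\max\big\{\frac{W}{2\kappa_{\min}},\frac{(k-1)W}{T}\big\}$\\
absolute deviation & $W$ & $(1-1/k)W$\\
spread & $2W$ & $W$\\
lower and upper bounds & -- & characterized\\
difference of general sizes & -- & $W$
\end{tabular}
\caption{Guarantees for induced integer clusterings.}
\label{tab:summary}
\end{table}

For signed weights and general size functions our result is one of existence only. Also, as in \cite[Theorem~5]{BGK}, points on a common boundary of cells are assigned individually. For shortest-path diagrams, where such ties can involve whole branches, connectivity of the clusters is therefore not asserted.

\end{document}
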